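\documentclass[12pt]{amsart}
\usepackage{a4wide,enumerate,booktabs}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\g}[1]{\mathfrak{#1}}
\newcommand{\SL}{\widetilde{\mathsf{SL}_2}(\R)}
\newcommand{\Sol}{\mathsf{Sol}_3}
\newcommand{\Euc}{\widetilde{\mathsf{E}}_2}
\newcommand{\II}{\mathrm{II}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\spn}{span}

\begin{document}

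\title[A short classification of polar actions on $3$-spaces]{A short proof of the classification of polar actions on homogeneous $3$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53C30; Secondary 53C40}
\keywords{Polar action, cohomogeneity one action, homogeneous surface, Killing field, metric Lie group}

\begin{abstract}
We give an elementary proof of the classification, due to Dom\'inguez-V\'azquez, Ferreira and Otero, of polar actions on simply connected homogeneous Riemannian $3$-manifolds. It requires no previous classification of surfaces or of polar actions. We also obtain the geometry of the two-dimensional orbits without solving any differential equation, and we correct its description for $\SL$.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $H$ be a connected Lie group of isometries of a Riemannian manifold $M$. A \emph{section} is a connected submanifold that meets every $H$-orbit and is perpendicular to the orbits at each of its points. The action is \emph{polar} if it has a section~\cite{PT}, and its \emph{cohomogeneity} is the least codimension of an orbit. Two actions are \emph{orbit equivalent} if some isometry of $M$ takes the orbits of the first to those of the second. We always identify an acting group with its image in $\Isom(M)$. Polar actions are usually required to be proper. We do not need this assumption, since all the groups that we find are closed in $\Isom(M)$.

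Suppose that $M$ is simply connected, homogeneous and of dimension $3$. Dom\'inguez-V\'azquez, Ferreira and Otero~\cite{DFO} completed the classification of polar actions on such spaces with two theorems. The first deals with cohomogeneity one when $\dim\Isom(M)=3$, the other cases being known. The second deals with cohomogeneity two for every $M$. The purpose of this article is to prove both in a simpler way.

Some notation is needed to state them. If $\dim\Isom(M)=3$, then $M$ is a metric Lie group, that is, a Lie group $G$ with a left-invariant metric. When $G$ is unimodular, its Lie algebra $\g{g}$ has an orthonormal basis with
\begin{equation}\label{eq:uni}
[E_2,E_3]=\lambda_1E_1,\qquad [E_3,E_1]=\lambda_2E_2,\qquad [E_1,E_2]=\lambda_3E_3.
\end{equation}
Otherwise we rescale the metric so that, in some orthonormal basis and with $\alpha,\beta\geq0$,
\begin{equation}\label{eq:nonuni}
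[E_1,E_2]=0,\quad [E_2,E_3]=(1-\alpha)(\beta E_1-E_2),\quad [E_3,E_1]=(1+\alpha)(E_1+\beta E_2).
\end{equation}
We write $D=(1-\alpha^2)(1+\beta^2)$ and, whenever the expressions make sense,
\[
\g{h}_\pm=\spn\bigl\{\sqrt{\lambda_1}\,E_1\pm\sqrt{-\lambda_3}\,E_3,\,E_2\bigr\},\qquad
c_\pm=\frac{\alpha\pm\sqrt{1-D}}{(1-\alpha)\beta}.
\]

\begin{maintheorem}\label{th:A}
Let $G$ be a simply connected $3$-dimensional metric Lie group such that $\dim\Isom(G)=3$. The connected subgroups $H\subset G$ with the Lie algebras $\g{h}$ in Table~\ref{tab:A} act with cohomogeneity one, and every isometric cohomogeneity one action of a connected Lie group on $G$ is orbit equivalent to exactly one of these actions. According to the last column of the table, the orbits have the following properties.
\begin{enumerate}[\rm(i)]
\item They are minimal, and none is totally geodesic.
\item They are minimal. If $\lambda_2\neq\lambda_1+\lambda_3$, none is totally geodesic. If $\lambda_2=\lambda_1+\lambda_3$, the totally geodesic ones form an infinite discrete family which includes $H\cdot e$.
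\item They are minimal. An orbit is totally geodesic if and only if it is $H\cdot e$ and $\lambda_3=-\lambda_1$.
\item They have constant mean curvature $1$.
\item They have constant mean curvature, which defines a bijection from the orbit space onto $(-1,1)$. The minimal orbit is $H\cdot e$, and it is totally geodesic exactly when $\beta=0$.
\end{enumerate}
\end{maintheorem}

\begin{table}[h]
\centering\small
\begin{tabular}{lllc}
\toprule
$G$ & $\g{g}$ & $\g{h}$ & Orbits\\ \midrule
$\Euc$ & \eqref{eq:uni}, $\lambda_1>\lambda_2>\lambda_3=0$ & $\spn\{E_1,E_2\}$ & (i)\\ \midrule
$\SL$ & \eqref{eq:uni}, $\lambda_1>\lambda_2>0>\lambda_3$ & $\g{h}_+$ & (ii)\\ \midrule
$\Sol$ & \eqref{eq:uni}, $\lambda_1>\lambda_2=0>\lambda_3$ & $\spn\{E_1,E_3\}$ & (i)\\
 & & $\g{h}_+$ & (iii)\\ \midrule
$\R^2\rtimes\R$ & \eqref{eq:nonuni}, $\alpha\neq0,1$ & $\spn\{E_1,E_2\}$ & (iv)\\
 & & $\spn\{E_1,E_3\}$, if $\beta=0$ & (v)\\
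 & & $\spn\{E_2,E_3\}$, if $\beta=0$ & (v)\\
 & & $\spn\{E_1+c_+E_2,E_3\}$, if $\beta\neq0$, $D\leq1$ & (v)\\
 & & $\spn\{E_1+c_-E_2,E_3\}$, if $\beta\neq0$, $D<1$ & (v)\\
\bottomrule
\end{tabular}
\medskip
\caption{The actions of cohomogeneity one. There are none on $\mathsf{SU}_2$.}\label{tab:A}
\end{table}

This is \cite[Theorem~A and Table~1]{DFO}, except for (ii). It is stated there that $H\cdot e$ is the only orbit in $\SL$ that can be totally geodesic. That assertion is incorrect (see Remark~\ref{rem:correction}), but the list of actions is not affected.

\begin{maintheorem}\label{th:B}
Let $M$ be a simply connected homogeneous Riemannian $3$-manifold. Up to orbit equivalence, and without repetitions, the polar cohomogeneity two actions of connected Lie groups on $M$ are:
\begin{itemize}
\item those in Table~\ref{tab:sym}, if $M$ is one of the symmetric spaces $\R^3$, $\mathbb{S}^3(\kappa)$, $\H^3(\kappa)$, $\mathbb{S}^2(\kappa)\times\R$ and $\H^2(\kappa)\times\R$;
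\item those of the connected subgroups with the Lie algebras $\g{h}$ in Table~\ref{tab:B}, if $M$ is a metric Lie group $G$ with $\dim\Isom(G)=3$.
\end{itemize}
The spaces that appear in neither table admit no such action.
\end{maintheorem}

\begin{table}[h]
\centering\small
\begin{tabular}{lll}
\toprule
$G$ & $\g{g}$ & $\g{h}$\\ \midrule
$\Sol$ & \eqref{eq:uni}, $\lambda_1=-\lambda_3>0=\lambda_2$ & $\R(E_1-E_3)$\\ \midrule
$\R^2\rtimes\R$ & \eqref{eq:nonuni}, $\alpha\neq0,1$, $\beta=0$ & $\R E_1$\\
 & & $\R E_2$\\
\bottomrule
\end{tabular}
\medskip
\caption{The polar actions of cohomogeneity two when $\dim\Isom(G)=3$.}\label{tab:B}
\end{table}

The only previous proof that we know of is the one in~\cite{DFO}. It derives Theorem~\ref{th:B} from the classification of totally umbilical surfaces by Manzano and Souam~\cite{MS}, a polarity criterion of D\'iaz-Ramos and Kollross~\cite{DK}, the classifications of Dadok~\cite{Dadok} and Wu~\cite{Wu}, and an analysis of Lie triple systems. For Theorem~\ref{th:A} it uses descriptions of the full isometry groups~\cite{HL,CR} and a separate conjugacy argument for each family of groups. The geometry of the orbits is then computed case by case from the geodesic equations.

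We replace all of this with two observations. First, the two-dimensional subalgebras of $\g{g}$ that are not ideals form a curve, and the orbit space of each of the corresponding subgroups is the universal cover of a component of this curve. This gives both the conjugacy classes and the geometry of all orbits. Second, a polar action of cohomogeneity two is the flow of a Killing field $X$ such that $\nabla_vX\in\R X$ for all $v\perp X$. In a space form, such a flow is determined up to congruence by the curvature of one orbit. In any other space, $X$ is confined to a proper eigendistribution of the Ricci operator, and the rest is linear algebra in a plane. Beyond textbook material, we only use the standard description of the ambient spaces in terms of which the theorems are stated.

Several ingredients have earlier sources. The reduction to subalgebras and the equation $q(\nu)=0$ of Section~\ref{sec:c1} are also used in~\cite{DFO}. The two-dimensional subgroups were determined by Meeks and P\'erez~\cite{MP}. The pencils in Lemma~\ref{lem:curve} correspond to their algebraic open book decompositions, and our map $\Gamma$ records the left-invariant Gauss maps of the orbits. Studying an orbit by conjugating the acting group is a familiar device for homogeneous foliations, see~\cite{BT}. Killing fields with integrable orthogonal complement are classical, see~\cite[\S3]{DP}. Tsukada~\cite{Ts} and Nikolayevsky~\cite{Ni} used the Codazzi equation to restrict the normals of totally geodesic hypersurfaces in homogeneous spaces, and \cite{Ni} also exploits the span of these normals. Polar actions on Berger spheres were studied by Di~Scala~\cite{DS}.

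Section~\ref{sec:structure} contains the facts about the ambient spaces. We prove the classification in Theorem~\ref{th:A} in Section~\ref{sec:c1}, Theorem~\ref{th:B} in Section~\ref{sec:c2}, and properties (i)--(v) in Section~\ref{sec:geometry}.

\section{Homogeneous $3$-manifolds and their isometries}\label{sec:structure}

We take the following description from \cite[\S2]{MP}, \cite[\S\S1--2]{Daniel} and~\cite{Mi}. The isometry group of a simply connected homogeneous $3$-manifold $M$ has dimension $6$, $4$ or $3$. In the first case $M$ is a space form. In the second it is a space $\mathbb{E}(\kappa,\tau)$ with $\kappa\neq4\tau^2$. Such a space has a unit Killing field $\xi$, called vertical, with
\begin{equation}\label{eq:Ekt}
\nabla_v\xi=\tau\,v\times\xi,\qquad \Ric\xi=2\tau^2\xi,\qquad \Ric|_{\xi^\perp}=(\kappa-2\tau^2)\id.
\end{equation}
If $\tau=0$, it is the product $\mathbb{M}^2(\kappa)\times\R$ of a sphere or hyperbolic plane with a line, and $\xi=\partial_t$. In the third case $M$ is a metric Lie group $G$, with brackets \eqref{eq:uni} or \eqref{eq:nonuni}. From now on, $G$ always denotes a group of this third kind.

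\subsection{The metric Lie algebras}
Orient $\g{g}$ by the basis $E_1,E_2,E_3$, and define Milnor's endomorphism $\Lambda$ of $\g{g}$ by $[Y,Z]=\Lambda(Y\times Z)$. In case~\eqref{eq:uni} we have $\Lambda E_i=\lambda_iE_i$. A rotation commuting with $\Lambda$ is an automorphism of $\g{g}$, so it integrates to an isometry fixing $e$. Since $\dim\Isom(G)=3$, the $\lambda_i$ are therefore distinct. After changing the basis and orientation, $\lambda_1>\lambda_2>\lambda_3$ and $\lambda_2\geq0$. The signs $(+,+,+)$ and $(+,+,-)$ give $\mathsf{SU}_2$ and $\SL$, whose Lie algebras are simple. The signs $(+,+,0)$ and $(+,0,-)$ give $\Euc$ and $\Sol$.

For $\Euc$, $\Sol$ and the non-unimodular groups, put $T=E_3$, $E_2$ and $E_3$, respectively. Then $\g{n}=T^\perp$ is an abelian ideal. In the basis formed by the other two $E_i$, the operator $L=\ad_T|_{\g{n}}$ is, respectively,
\begin{equation}\label{eq:L}
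\begin{pmatrix}0&-\lambda_1\\ \lambda_2&0\end{pmatrix},\qquad
\begin{pmatrix}0&\lambda_1\\ -\lambda_3&0\end{pmatrix},\qquad
\begin{pmatrix}1+\alpha&-(1-\alpha)\beta\\ (1+\alpha)\beta&1-\alpha\end{pmatrix}.
\end{equation}
These solvable groups can be realized as $\g{n}\times\R$, with product and metric
\begin{equation}\label{eq:model}
(p,t)(p',t')=(p+e^{tL}p',t+t'),\qquad |e^{-tL}dp|^2+dt^2.
\end{equation}
The values $\alpha=0,1$ do not occur. For $\alpha=0$ the rotations of $\g{n}$ commute with $L$, and so are isometries fixing $e$. For $\alpha=1$, $p=(x,y)$ and $w=y-\beta x$, the metric reads $dt^2+e^{-4t}dx^2+(dw+\beta e^{-2t}dx)^2$, which is that of $\mathbb{E}(-4,\beta)$.

Thus \eqref{eq:L} shows that \emph{$L$ is invertible and its symmetric part $S$ is not a multiple of the identity}. An ideal not contained in $\g{n}$ contains $L\g{n}=\g{n}$, so \emph{every proper ideal lies in $\g{n}$}. By an eigenline we mean a one-dimensional real invariant subspace.

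\begin{lemma}\label{lem:lines}
The eigenlines of $L$ are as follows.
\begin{enumerate}[\rm(a)]
\item For $\Euc$ there are none.
\item For $\Sol$ they are $\R(\sqrt{\lambda_1}E_1\pm\sqrt{-\lambda_3}E_3)$. An orthogonal automorphism of $\g{g}$ interchanges them and preserves $\R T$.
\item For non-unimodular $G$ they are $\R E_1$ and $\R E_2$ if $\beta=0$, and $\R(E_1+c_\pm E_2)$ if $\beta\neq0$ and $D\leq1$. There are none if $D>1$. Each is preserved by all automorphisms of $\g{g}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The lines are read off from~\eqref{eq:L}; in (c) the eigenvalues are $1\mp\sqrt{1-D}$, and the first row of $L$ gives $c_\pm$. In (b) take the rotation $\operatorname{diag}(1,-1,-1)$, which commutes with $\Lambda$. In (c), an automorphism $\varphi$ preserves the linear form $Y\mapsto\tr\ad_Y=2\langle Y,T\rangle$. Hence $\varphi\g{n}=\g{n}$ and $\varphi T\in T+\g{n}$, so $\varphi|_{\g{n}}$ commutes with $L$. It thus preserves the eigenspaces of $L$, which are lines.
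\end{proof}

\subsection{Subgroups and orbit equivalence}
The left translations $l_g$ form the identity component of $\Isom(G)$, because both groups have dimension $3$. So a connected group of isometries is a subgroup $H\subset G$, and its orbits are the cosets $Hg$, all of dimension $\dim H$.

\begin{lemma}\label{lem:equiv}
Two connected Lie subgroups $H,H'\subset G$ have orbit equivalent actions if and only if $\g{h}'=\Ad_g\varphi(\g{h})$ for some $g\in G$ and some orthogonal automorphism $\varphi$ of $\g{g}$.
\end{lemma}

\begin{proof}
An isometry $f$ fixing $e$ normalizes the identity component of $\Isom(G)$. Evaluation at $e$ gives $f\,l_g\,f^{-1}=l_{f(g)}$, so $f$ is an automorphism. Hence the isometries of $G$ are the maps $l_g\circ f$, where $f$ integrates an orthogonal automorphism of $\g{g}$. Such a map takes the orbits of $H$ to those of $gf(H)g^{-1}$, and a subgroup is determined by its orbit through $e$.
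\end{proof}

Finally, let $\nu\in\g{g}$ be a unit vector such that $\nu^\perp$ is a subalgebra. By the Koszul formula, the corresponding subgroup has second fundamental form
\begin{equation}\label{eq:II}
\II(Y,Y)=\langle\nabla_YY,\nu\rangle=\langle[\nu,Y],Y\rangle,\qquad Y\in\nu^\perp.
\end{equation}
Its mean curvature is therefore $\frac12\tr\ad_\nu$, as in \cite[Lemma~2.1]{AOS}. For solvable $G$ and $\nu=T$, formula~\eqref{eq:II} says that the shape operator is $S$, that is,
\begin{equation}\label{eq:S}
\nabla_YT=-SY,\qquad Y\in\g{n}.
\end{equation}

\section{Cohomogeneity one actions on metric Lie groups}\label{sec:c1}

In this section we sort the two-dimensional subalgebras of $\g{g}$ according to Lemma~\ref{lem:equiv}. The only ideal among them is $\g{n}$, when $G$ is solvable. Let $\mathcal{C}$ be the set of all the others. It lies in the Grassmannian of planes of $\g{g}$, which we identify with $\R P^2$ by taking normal lines.

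\begin{lemma}\label{lem:curve}
The set $\mathcal{C}$ is an embedded one-dimensional submanifold, possibly empty. It is empty for $\mathsf{SU}_2$, and it is a circle through $\g{h}_+$ and $\g{h}_-$ for $\SL$. For solvable $G$ it has one component for each eigenline $\g{v}$ of $L$, namely the open arc $\mathcal{C}_{\g{v}}$ of all planes other than $\g{n}$ that contain $\g{v}$.
\end{lemma}

\begin{proof}
If $Y,Z$ are orthonormal and $\nu=Y\times Z$, then $[Y,Z]=\Lambda\nu$. So $\nu^\perp$ is a subalgebra if and only if
\[
q(\nu):=\langle\Lambda\nu,\nu\rangle=0.
\]
For $\mathsf{SU}_2$ the form $q$ is definite. For $\SL$ it has signature $(2,1)$ and defines a smooth conic, which contains the normals $\sqrt{-\lambda_3}E_1\mp\sqrt{\lambda_1}E_3$ of $\g{h}_\pm$.

For solvable $G$, a plane other than $\g{n}$ has the form $\g{v}\oplus\R(T+Z)$, with $\g{v}\subset\g{n}$ a line and $Z\in\g{n}$. As $[T+Z,\g{v}]=L\g{v}\subset\g{n}$, it is a subalgebra exactly when $\g{v}$ is an eigenline. So $\mathcal{C}$ consists of at most two projective lines through the point $\g{n}$, with that point removed.
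\end{proof}

\begin{proposition}\label{prop:cover}
Let $\g{h}\in\mathcal{C}$. Then the connected subgroup $H$ with Lie algebra $\g{h}$ is closed, and
\[
\Gamma\colon H\backslash G\to\mathcal{C},\qquad Hg\mapsto\Ad_{g^{-1}}\g{h},
\]
is the universal covering of the component of $\mathcal{C}$ through $\g{h}$. In particular, the conjugacy classes in $\mathcal{C}$ are its components.
\end{proposition}

\begin{proof}
The group $G$ acts smoothly on $\mathcal{C}$. The Lie algebra of the stabilizer $P$ of $\g{h}$ is the normalizer of $\g{h}$. It contains $\g{h}$ and is not $\g{g}$, so it equals $\g{h}$. Thus $H$ is the identity component of $P$, and is closed. Moreover, every $G$-orbit in the curve $\mathcal{C}$ has dimension one, and so is open. Being connected, the orbits are the components. Finally, $H\backslash G\to P\backslash G$ is a covering, and $H\backslash G$ is simply connected because $G$ is simply connected and $H$ is connected.
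\end{proof}

\begin{proof}[Proof of the classification in Theorem~\ref{th:A}]
By Lemma~\ref{lem:curve} and Proposition~\ref{prop:cover}, there is no two-dimensional subalgebra for $\mathsf{SU}_2$, and there is a single conjugacy class for $\SL$, that of $\g{h}_+$. For solvable $G$, the classes are represented by $\g{n}$ and by the planes $\g{v}\oplus\R T$, where $\g{v}$ runs over the eigenlines in Lemma~\ref{lem:lines}.

Now we apply Lemma~\ref{lem:equiv}. The ideal $\g{n}$ is preserved by every automorphism, so it is equivalent to no other subalgebra. For $\Sol$, the two remaining representatives $\g{h}_\pm$ are equivalent by Lemma~\ref{lem:lines}(b). For non-unimodular $G$, no automorphism changes the line $\g{v}=\g{h}\cap\g{n}$, by Lemma~\ref{lem:lines}(c), so different eigenlines give inequivalent actions. The result is Table~\ref{tab:A}.
\end{proof}

\section{Polar actions of cohomogeneity two}\label{sec:c2}

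In this section we prove Theorem~\ref{th:B}. Recall that a Killing field $X$ is determined by $X_p$ and $(\nabla X)_p$ at any one point $p$. If $X\neq0$, its zeros form closed submanifolds of codimension at least two~\cite{Ko}, so the open set $U=\{p:X_p\neq0\}$ is connected and dense.

A Killing field $Y$ which has the form $fX$ on $U$ is a constant multiple of $X$. Indeed, $0=\langle\nabla_vY,v\rangle=df(v)\langle X,v\rangle$ for all $v$, whence $df=0$. Since the orbits of a cohomogeneity two action on $M$ have dimension at most one, \emph{the acting group is the flow of a single Killing field $X$}.

\begin{lemma}\label{lem:killing}
Let $X\neq0$ be a Killing field on a homogeneous $3$-manifold $M$. If its flow $H$ is polar, then
\begin{equation}\label{eq:key}
\nabla_vX\in\R X_p\qquad\text{for all } p\in U \text{ and } v\in T_pM \text{ with } v\perp X_p,
\end{equation}
and $\Ric X=\rho X$ for some constant $\rho$.
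\end{lemma}

\begin{proof}
Translating a section by $H$, we get a section $\Sigma$ through $p$. It is a surface, since it is orthogonal to $X_p$ and $H\cdot\Sigma=M$. The one-form $\omega=\langle X,\cdot\rangle$ pulls back to zero on $\Sigma$, and hence so does $d\omega$. As $d\omega(v,w)=2\langle\nabla_vX,w\rangle$, this is~\eqref{eq:key}.

By~\eqref{eq:key}, the unit field $\eta=X/|X|$ is parallel along $\Sigma\cap U$. So for every orthonormal basis $v,w$ of $T_p\Sigma$ we have $R(v,w)\eta=0$, and then $\langle\Ric\eta,w\rangle=\langle R(v,w)\eta,v\rangle=0$. Thus $\Ric X=\rho X$ for a continuous function $\rho$ on $U$. By homogeneity $\rho$ takes at most three values, so it is constant.
\end{proof}

We treat in turn the cases where $\Isom(M)$ has dimension $3$, $6$ and $4$.

\subsection{Polar actions on metric Lie groups}
Let $\g{h}=\R X\subset\g{g}$. The Killing field that generates the action is the right-invariant field $X^*$, with $X^*_g=(l_g)_*\Ad_{g^{-1}}X$.

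\begin{proposition}\label{prop:groups}
The action of $H$ is polar if and only if $G$ is solvable, $L$ is symmetric and $\g{h}$ is an eigenline of $L$.
\end{proposition}

\begin{proof}
Suppose that the action is polar. The Ricci operator is left-invariant, so by Lemma~\ref{lem:killing} the adjoint orbit of $X$ lies in one of its eigenspaces in $\g{g}$. This eigenspace is proper, since otherwise $G$ would be an Einstein $3$-manifold, hence a space form. The adjoint orbit therefore spans a nonzero proper ideal. It follows that $\g{g}$ is not simple, so $G$ is solvable and the adjoint orbit lies in $\g{n}$.

Hence $X^*$ is everywhere orthogonal to the left-invariant field $T$. The two fields commute, so $\nabla_{X^*}T=\nabla_TX^*\in\R X^*$ by~\eqref{eq:key}. Evaluating at $\Exp(-tT)$ and using~\eqref{eq:S}, we see that $e^{tL}X$ is an eigenvector of $S$ for all $t$. But $S$ has only two eigenlines, so $e^{tL}X\in\R X$ by continuity. Thus $X$ is an eigenvector of both $L$ and $S$, and so of the skew-symmetric operator $L-S$. In dimension two this forces $L=S$.

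Conversely, let $L$ be symmetric, with eigenvalues $a,b$. Choose orthonormal coordinates $x,y$ on $\g{n}$ that diagonalize $L$, with $\g{h}$ as the $x$-axis. The metric~\eqref{eq:model} becomes $e^{-2at}dx^2+e^{-2bt}dy^2+dt^2$, the group $H$ acts properly by translations in $x$, and $\{x=0\}$ is a section.
\end{proof}

By~\eqref{eq:L}, $L$ is never symmetric for $\Euc$. It is symmetric for $\Sol$ exactly when $\lambda_3=-\lambda_1$, and for non-unimodular $G$ exactly when $\beta=0$. By Lemmas~\ref{lem:lines} and~\ref{lem:equiv}, the two eigenlines give equivalent actions in the former case and inequivalent ones in the latter. This is Table~\ref{tab:B}.

\subsection{Polar actions on space forms}\label{subsec:forms}
Let $\mathbb{M}$ be a simply connected space form of dimension $2$ or $3$, scaled so that its curvature is $0$ or $\pm1$. We denote by $\mathsf{SO}_2$ the group of rotations about an axis, which is a point or a geodesic according to the dimension. In Euclidean space, $\R$ denotes the translations in the first coordinate $x$. In the upper half-space model of hyperbolic space, $N$ denotes the translations in the horizontal coordinate $x$, and $A$ the dilations $p\mapsto e^sp$, whose axis is the vertical geodesic issuing from the origin.

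These actions are proper and polar. As a section one can take a complete totally geodesic hypersurface containing the axis for $\mathsf{SO}_2$, the hypersurface $\{x=0\}$ for $\R$ and $N$, and $\{|p|=1\}$ for $A$. Their one-dimensional orbits are circles, lines, horocycles and equidistant curves. Table~\ref{tab:sym} lists the geodesic curvatures of these curves, which are the same in dimensions $2$ and $3$.

\begin{table}[h]
\centering\small
\begin{tabular}{llll}
\toprule
$M$ & $H$ & One-dimensional orbits & Their curvatures\\ \midrule
$\R^3$ & $\R$ & parallel lines & $0$\\
 & $\mathsf{SO}_2$ & circles & $1/r\in(0,\infty)$\\ \midrule
$\mathbb{S}^3(\kappa)$, $\mathbb{S}^2(\kappa)\times\R$ & $\mathsf{SO}_2$ & circles & $|\cot r|\in[0,\infty)$\\ \midrule
$\H^3(\kappa)$, $\H^2(\kappa)\times\R$ & $A$ & axis and equidistant curves & $\tanh r\in[0,1)$\\
 & $N$ & horocycles & $1$\\
 & $\mathsf{SO}_2$ & circles & $\coth r\in(1,\infty)$\\ \midrule
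$\mathbb{S}^2(\kappa)\times\R$, $\H^2(\kappa)\times\R$ & $\{\id\}\times\R$ & vertical lines & $0$\\
\bottomrule
\end{tabular}
\medskip
\caption{The polar actions of cohomogeneity two on symmetric spaces. On a product, $\mathsf{SO}_2$, $A$ and $N$ act on the first factor. The curvatures are given for $|\kappa|=1$, and $r$ is the distance to the axis.}\label{tab:sym}
\end{table}

\begin{proposition}\label{prop:forms}
Let $X\neq0$ be a Killing field on $\mathbb{M}$ that satisfies~\eqref{eq:key}, which is automatic if $\dim\mathbb{M}=2$. Then its flow is conjugate in $\Isom(\mathbb{M})$ to one of the groups above. No two of these groups have orbit equivalent actions.
\end{proposition}

\begin{proof}
Choose $p\in U$ and scale $X$ so that $|X_p|=1$. The integral curve through $p$ has unit speed and curvature vector $k=(\nabla_XX)_p\perp X_p$. For $v\perp X_p$, condition~\eqref{eq:key} and the Killing equation give
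\[
\nabla_vX=\langle\nabla_vX,X_p\rangle X_p=-\langle k,v\rangle X_p.
\]
So $X$ is determined by the orthogonal pair $(X_p,k)$. Since $\Isom(\mathbb{M})$ is transitive on orthonormal frames, two such flows are conjugate as soon as they have one-dimensional orbits of the same curvature $|k|$. For each space form, the ranges of curvatures in Table~\ref{tab:sym} cover $[0,\infty)$, which proves the first claim. They are pairwise disjoint, which proves the second.
\end{proof}

Together with Lemma~\ref{lem:killing}, this proves Theorem~\ref{th:B} for space forms.

\subsection{Polar actions on $\mathbb{E}(\kappa,\tau)$-spaces}
The two Ricci eigenvalues in~\eqref{eq:Ekt} are different. So every isometry maps $\xi$ to $\pm\xi$, and every Killing field commutes with $\xi$. By Lemma~\ref{lem:killing}, the generator $X$ of a polar action is either everywhere proportional to $\xi$ or everywhere orthogonal to it.

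In the first case $X$ is a constant multiple of $\xi$, and \eqref{eq:key} gives $\tau\,v\times\xi\in\R\xi$ for all $v\perp\xi$. Hence $\tau=0$, and $H$ is the group of vertical translations of $\mathbb{M}^2(\kappa)\times\R$. It has $\mathbb{M}^2(\kappa)\times\{0\}$ as a section.

In the second case $\tau\,X\times\xi=\nabla_X\xi=\nabla_\xi X\in\R X$ on $U$, so again $\tau=0$. Being orthogonal to $\partial_t$ and commuting with it, $X$ is a Killing field of the factor $\mathbb{M}^2(\kappa)$. By Proposition~\ref{prop:forms}, its flow is conjugate to $\mathsf{SO}_2$, $A$ or $N$. These actions are polar, as the product with $\R$ of a section in $\mathbb{M}^2(\kappa)$ is a section. They are distinguished from one another by the curvatures of their orbits, and from the vertical translations by the invariance of $\R\xi$ under isometries. This completes the proof of Theorem~\ref{th:B}.\qed

\section{Geometry of the homogeneous surfaces}\label{sec:geometry}

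It remains to prove (i)--(v) in Theorem~\ref{th:A}. Let $\g{h}$ be as in Table~\ref{tab:A}. The isometry $l_{g^{-1}}$ maps the orbit $Hg$ onto the subgroup $g^{-1}Hg$. So the second fundamental form of $Hg$ is given by~\eqref{eq:II}, where $\nu^\perp=\Ad_{g^{-1}}\g{h}$. This plane is $\g{n}$ if $\g{h}=\g{n}$, and is $\Gamma(Hg)$ otherwise.

\subsection{Homogeneous surfaces of unimodular groups}
Here $\tr\ad_\nu=0$, so all orbits are minimal. Moreover $\II(Y,Y)=\langle\Lambda(\nu\times Y),Y\rangle$. Thus $\II=0$ if and only if the symmetric form $\langle\Lambda\,\cdot,\cdot\rangle$ vanishes on all orthogonal pairs in $\nu^\perp$, that is, if and only if $q=c\,|\cdot|^2$ on $\nu^\perp$ for some constant $c$.

Suppose that this holds. The plane $\nu^\perp$ meets both $\spn\{E_1,E_2\}$ and $\spn\{E_2,E_3\}$ nontrivially, so $\lambda_2\leq c\leq\lambda_2$. Then $\tr\Lambda=2c+q(\nu)=2\lambda_2$, which means that
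\begin{equation}\label{eq:tg}
\lambda_2=\lambda_1+\lambda_3.
\end{equation}
So no orbit is totally geodesic when \eqref{eq:tg} fails, as it does for $\Euc$. When \eqref{eq:tg} holds, for $Y=\sum y_iE_i$ we have
\[
q(Y)-\lambda_2|Y|^2=-\lambda_3y_1^2-\lambda_1y_3^2,
\]
which vanishes exactly on $\g{h}_+\cup\g{h}_-$. Hence $Hg$ is totally geodesic if and only if $\Ad_{g^{-1}}\g{h}$ is $\g{h}_+$ or $\g{h}_-$.

This never happens for $\g{h}=\g{n}$, which proves (i). Now let $\g{h}=\g{h}_+$, and apply Proposition~\ref{prop:cover}. For $\SL$, the map $\Gamma$ is the universal covering of a circle through $\g{h}_\pm$. The preimage of these two points is infinite and discrete, which proves (ii). For $\Sol$, it is a bijection onto an arc that contains $\g{h}_+$ but not $\g{h}_-$, which proves (iii).

\begin{remark}\label{rem:correction}
One can also see directly that $H\cdot e$ cannot be the only totally geodesic orbit in $\SL$. The center of $\SL$ is infinite cyclic. It meets $H$ trivially, because a connected non-abelian group of dimension two has trivial center. The central elements $z$ thus give infinitely many distinct orbits $Hz=zH$, all congruent to $H$. The argument in \cite[\S5.2]{DFO} takes the $E_1$-component of the velocity of a normal geodesic to remain positive, whereas this velocity travels around the whole conic $q=0$.
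\end{remark}

\subsection{Homogeneous surfaces of non-unimodular groups}
Here the mean curvature is $\frac12\tr\ad_\nu=\langle\nu,T\rangle$. For $\g{h}=\g{n}$ we take $\nu=T$ and obtain (iv).

Otherwise $\g{h}=\g{v}\oplus\R T$ for an eigenline $\g{v}$. Let $V,W$ be an orthonormal basis of $\g{n}$ with $V\in\g{v}$. The planes of $\mathcal{C}_{\g{v}}$ are parametrized by their unit normals
\[
\nu=\cos\theta\,W+\sin\theta\,T,\qquad -\pi/2<\theta<\pi/2.
\]
By Proposition~\ref{prop:cover}, $\theta$ is a global coordinate on the orbit space, and it vanishes at $H\cdot e$. The mean curvature is $\sin\theta$, which gives the bijection in (v). At $\theta=0$, formula~\eqref{eq:II} reads $\II(Y,Y)=-ab\,\langle LW,V\rangle$ for $Y=aV+bT$. Since $\langle LV,W\rangle=0$, this vanishes identically if and only if $L$ is symmetric, that is, if and only if $\beta=0$. This proves (v) and completes the proof of Theorem~\ref{th:A}.\qed

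\end{document}
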